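\documentclass[12pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\CC{{\mathbb C}}
\def\lcm{\operatorname{lcm}}
\let\phi=\varphi

\begin{document}
\title{On the exponents of regular systems of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Saito conjectured in 1988 that a regular system of weights of degree
$d$ has an exponent whose greatest common divisor with $d$ is at most
$2$. We prove this for any number of weights, and restrict the systems
for which the value $2$ is needed. It follows that the monodromy of an
isolated quasihomogeneous singularity of degree $d$ has an eigenvalue of
order $d$ or $d/2$.
\end{abstract}

\maketitle

\section{Regular systems of weights}

Let $v_1,\dots,v_n$ ($n\ge1$) and $d$ be positive integers such that
$$
\gcd(v_1,\dots,v_n,d)=1\qquad\text{and}\qquad v_i\le d/2\quad\text{for all }i.
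$$
One calls $(v_1,\dots,v_n;d)$ a \emph{regular system of weights} if
$$
\rho(t)=\prod_{i=1}^n\frac{t^{v_i}-t^d}{1-t^{v_i}}
$$
is a polynomial, say $\rho(t)=\sum c_mt^m$. Its \emph{exponents} are the
integers $m$ with $c_m\ne0$. The main examples come from isolated
quasihomogeneous singularities, where $\rho$ is a shift of the Hilbert
series of the Milnor algebra (see Section 3). For $n\ge4$ there are other
regular systems as well \cite{HZ}, and we do not assume that $c_m\ge0$.

We are interested in the exponents modulo $d$. For a divisor $k$ of $d$
put
$$
\psi(k)=\sum_{m\equiv d/k\ (d)}c_m,\qquad M(k)=\{i: k\nmid v_i\}.
$$
Set $w_i=v_i/d$, $\theta_i=w_i/(1-w_i)$ and $\mu=\prod_i\theta_i^{-1}$.
Note that $0<\theta_i\le1$. Let $P$ be the set of odd primes dividing
$d$. For $M\subset\{1,\dots,n\}$, $S\subset P$ and $k\mid d$ we define
$$
e(M)=\prod_{i\in M}(-\theta_i),\qquad M_S=\bigcup_{p\in S}M(p),\qquad
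Z_k=\sum_{S\subset P}(-1)^{|S|}e\bigl(M(k)\cup M_S\bigr).
$$
The following formulas go back, in substance, to Milnor and Orlik
\cite{MO}.

\begin{theorem}\label{formula}
If $\zeta$ is a root of unity of order $k\mid d$, then
$\rho(\zeta)=\mu\,e(M(k))$. For odd $d$ one has $d\psi(d)=\mu Z_1$. For
even $d$ one has $d\psi(d)=\mu(Z_1-Z_2)$ and
$$
d\bigl(\psi(d)+\psi(d/2)\bigr)=
\begin{cases}2\mu Z_1&\text{if }4\nmid d,\\
2\mu(Z_1-Z_4)&\text{if }4\mid d.\end{cases}
$$
\end{theorem}

The verification takes only a few lines. As $t\to\zeta$, the $i$th factor
of $\rho$ tends to $-1$ if $k\nmid v_i$, and to $\theta_i^{-1}$
otherwise. This is the first assertion. Averaging over the $d$th roots of
unity, we get
\begin{equation}\label{average}
d\sum_{m\equiv a\ (d)}c_m=\mu\sum_{k\mid d}r_k(a)\,e(M(k)),
\end{equation}
where the Ramanujan sum $r_k(a)$ is the sum of the $a$th powers of the
primitive $k$th roots of unity. It is multiplicative in $k$. For
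$a\in\{1,2\}$ its only nonzero values at prime powers $k>1$ are
$r_p(a)=-1$ for odd primes $p$, and $r_2(1)=-1$, $r_2(2)=1$, $r_4(2)=-2$.
Since $M(\lcm(k,l))=M(k)\cup M(l)$, the other assertions follow.

Suppose for a moment that the system belongs to a singularity with Milnor
algebra $A$, and let $I_k$ be the ideal generated by the homogeneous
elements of degree not divisible by $k$. Then the first formula gives
$|\rho(\zeta)|=\dim_\CC A/I_k$. This is an Artinian counterpart of the
principle of Bruns and Ichim \cite{BI}, who control the periodic part of
a Hilbert function by factoring out the elements of degree prime to the
period, and who find suitable elements of such degrees by prime
avoidance. The sets $M(p)$ index the
generators of the ideals $I_p$, and we shall use their relative position
to avoid all odd prime divisors of $d$ at once. Since products in $A$ can
vanish, the avoidance will be done by counting.

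\section{Exponents prime to the degree}

Saito \cite{S2} conjectured that $\psi(d)>0$ or $\psi(d/2)>0$, and proved
this for $n=3$. We use the formulation of Hertling and Zilke \cite{HZ},
who made the conjecture one of their seven problems on quasihomogeneous
singularities. They also showed that a sharper version, namely
$\psi(d)>0$ whenever all $v_i<d/2$, fails for $n=4$. Hertling and Mase
\cite{HM} solved several of the seven problems and gave further
counterexamples to the sharper version. To our knowledge the conjecture
itself has remained open for $n\ge4$. Our main result settles it.

\begin{theorem}\label{main}
Let $(v_1,\dots,v_n;d)$ be a regular system of weights.
\begin{enumerate}
\item[\rm(a)] If $d$ is odd, then $\psi(d)>0$. If $d$ is even, then
$\psi(d)+\psi(d/2)>0$.
\item[\rm(b)] Suppose that $d$ is even and $\psi(d)\le0$. Then the number
of indices $i$ with $v_i$ odd is even, and for each of them $d-2v_i$ is
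either $0$ or one of the weights.
\end{enumerate}
\end{theorem}

The proof rests on three lemmas, for which we only assume:
\begin{itemize}
\item[$(*)$] every $v_i$ is at most $d/2$ and divides $d$ or some
$d-v_j$, and $M(p)\ne\emptyset$ for all $p\in P$.
\end{itemize}
A regular system satisfies $(*)$. Indeed, the numerator of $\rho$ must
vanish at a primitive $v_i$th root of unity, and no prime divides $d$ and
all the weights.

We encode $(*)$ by a graph, as is customary in the classification of
quasihomogeneous singularities (see \cite{HK}). Put
$v_0=w_0=\theta_0=0$. If $v_i\mid d$, let $j(i)=0$. Otherwise choose
$j(i)\in\{1,\dots,n\}$ such that $v_i\mid d-v_{j(i)}$; then $j(i)\ne i$.
In both cases
\begin{equation}\label{arrow}
a_iv_i+v_{j(i)}=d
\end{equation}
with an integer $a_i\ge2$, since $a_i=1$ would force $v_i=v_{j(i)}=d/2$,
whereas $j(i)=0$ if $v_i=d/2$.

The set $\{1,\dots,n\}$ is partitioned into \emph{blocks}: the cycles of
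the map $j$, and the singletons $\{i\}$ with $i$ not on a cycle. For a
singleton $B=\{i\}$ let $a_B=a_i$, and for a cycle $B$ let
$$
a_B=\prod_{i\in B}a_i-(-1)^{|B|}.
$$
Call $M\subset\{1,\dots,n\}$ \emph{closed} if $j(i)\in M$ implies
$i\in M$. A closed set is a union of blocks. Its \emph{tops} are the
cycles contained in it and the singletons $\{i\}\subset M$ with
$j(i)\notin M$.

Let $T(B)$ be the smallest closed set containing the block $B$. It
consists of the indices whose forward orbit under $j$ meets $B$. Hence
$T(B)\setminus B$ contains no cycle, two sets $T(B)$ and $T(B')$ are
nested or disjoint, and a closed set is the union of the sets $T(B)$ over
its tops $B$.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item[\rm(a)] Every block $B$ satisfies $|e(B)|\le1/(a_B-1)\le1$. If $B$
is a cycle, then $a_B\ge5$.
\item[\rm(b)] The set $M(k)$ is closed for every $k\mid d$. If $p$ is a
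prime divisor of $d$, possibly $2$, and $B$ is a top of $M(p)$, then
$p\mid a_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a singleton use $w_i\le1/a_i$. For a cycle, multiplication of the
equations $a_iw_i=1-w_{j(i)}$ gives $|e(B)|=1/\prod_{i\in B}a_i$. If all
$a_i$ on the cycle were $2$, then $v_{j(i)}-d/3=-2(v_i-d/3)$ would imply
$v_i=d/3$, and so $j(i)=0$. Thus $\prod_{i\in B}a_i\ge6$.

(b) By \eqref{arrow}, $k\mid v_i$ implies $k\mid v_{j(i)}$, so $M(k)$ is
closed. For a top $\{i\}$ of $M(p)$ we have $p\mid a_iv_i$ and
$p\nmid v_i$. For a cycle in $M(p)$, multiply the congruences
$a_iv_i\equiv-v_{j(i)}\pmod p$ and cancel the $v_i$.
\end{proof}

Let $P_1$ be the set of $p\in P$ for which $M(p)$ has exactly one top,
and let $P_2=P\setminus P_1$. By the lemma, $|e(M(p))|\le(p-1)^{-1}$ for
$p\in P_1$ and $|e(M(p))|\le(p-1)^{-2}$ for $p\in P_2$. Only the second
bound is summable over all primes. Therefore we first remove the primes
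in $P_1$ by an exact computation.

Let $T_1,\dots,T_s$ be the distinct minimal sets among the $M(p)$,
$p\in P_1$. They are pairwise disjoint, and $|e(T_h)|\le1/2$. Put
$C=\prod_h(1-e(T_h))>0$ and
$$
\tau(M)=e\Bigl(M\setminus\bigcup_hT_h\Bigr)\,
\prod_{h=1}^s\frac{e(M\cap T_h)-e(T_h)}{1-e(T_h)}.
$$
Then $\tau(\emptyset)=1$, and we claim that
\begin{equation}\label{reduced}
Z_k=C\sum_{S\subset P_2}(-1)^{|S|}\tau\bigl(M(k)\cup M_S\bigr).
\end{equation}
To see this, consider the real functions on $\{0,1\}^n$, with their basis
of monomials $y_M=\prod_{i\in M}y_i$. The linear form $E$ given by
$E(y_M)=e(M)$ is multiplicative on functions of disjoint sets of
variables. Therefore
$$
C\tau(M)=E\Bigl(y_M\prod_h(1-y_{T_h})\Bigr),\qquad\text{while}\qquad
Z_k=E\Bigl(y_{M(k)}\prod_{p\in P}(1-y_{M(p)})\Bigr).
$$
Since $(1-y_T)(1-y_{T'})=1-y_T$ for $T\subset T'$, the product of the
factors with $p\in P_1$ is $\prod_h(1-y_{T_h})$. Expanding the other
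factors gives \eqref{reduced}.

For a union of blocks $M$ let $b(M)$ be the product of $1/(a_B-1)$ over
the blocks $B\subset M$. We know that $|e(M)|\le b(M)$. The main point is
that this bound survives the passage from $e$ to $\tau$.

\begin{lemma}\label{estimate}
Let $M$ be closed.
\begin{enumerate}
\item[\rm(a)] One has $|\tau(M)|\le b(M)$.
\item[\rm(b)] Let $L=\{i,i'\}\subset M$, where $i'=j(i)$ and neither
index lies on a cycle. Then
$$
|\tau(M)|\le\kappa\,b(M\setminus L)\qquad\text{with}\qquad
\kappa=\frac1{a_{i'}(a_i-1)}.
$$
If $a_i=a_{i'}=2$ and $3\notin P_1$, then one can take $\kappa=5/13$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ contains some $T_h$, then $\tau(M)=0$. So assume that it does not.
An index $h$ with $M\cap T_h=\emptyset$ contributes the factor $1$ to
$\tau(M)$, and we disregard it. For the other $h$, the closed set
$N_h=M\cap T_h$ does not meet the top of $T_h$. Thus it has a top
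$\{l_h\}$, and $j(l_h)\in T_h\setminus N_h$. Put
$x_h=|e(T_h\setminus N_h)|$. Then $x_h\le\theta_{j(l_h)}$. As
$T_h\setminus N_h$ contains the top of $T_h$, Lemma \ref{blocks} also
gives $x_h\le1/4$ if $3\notin P_1$. By the definition of $\tau$,
\begin{equation}\label{correction}
|\tau(M)|\le\prod_{l\in M}\theta_l\cdot\prod_hg_h,\qquad
g_h=\frac{1+x_h}{1-|e(N_h)|\,x_h}.
\end{equation}
The function $\Phi(u,x)=u(1+x)/(1-ux)$ is increasing in both variables
for $u,x\ge0$, $ux<1$.

(a) Let $l=l_h$ and $w=w_{j(l)}$. By \eqref{arrow} we have
$\theta_l=(1-w)/(a_l-1+w)$. Since $|e(N_h)|\le\theta_l$, it follows that
$$
\theta_lg_h\le\Phi\Bigl(\frac{1-w}{a_l-1+w},\frac w{1-w}\Bigr)
=\frac1{a_l-1}.
$$
So each $g_h$ can be absorbed into the factor of \eqref{correction} that
belongs to $l_h$. For the remaining blocks we use Lemma \ref{blocks}(a).

(b) The blocks outside $L$ are treated as in (a), and we have to bound
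the contribution of $L$. No $l_h$ equals $i$, because
$j(l_h)\in T_h\setminus N_h$ lies outside $M$. Put
$u=\theta_i\theta_{i'}$. If no $l_h$ equals $i'$, then $L$ contributes
$u=\Phi(u,0)$. If $l_h=i'$, then $L\subset N_h$, hence $|e(N_h)|\le u$,
and $L$ contributes $ug_h\le\Phi(u,x_h)$.

Write $w=w_{j(i')}$ and $D=a_{i'}(a_i-1)$. In both cases the contribution
is at most $\Phi(u,x)$ for some $x$ with $0\le x\le w/(1-w)$, and
$x\le1/4$ if $3\notin P_1$. From \eqref{arrow} one obtains
$u=(1-w)/(D+1-w)$. Since $w\le1/2$,
$$
\Phi(u,x)\le\Phi\Bigl(u,\frac w{1-w}\Bigr)=\frac1{D+1-2w}\le\frac1D.
$$
Finally let $D=2$ and $x\le1/4$. If $w\le1/5$, then $1/(3-2w)\le5/13$. If
$w\ge1/5$, then $u\le2/7$ and $\Phi(u,x)\le\Phi(2/7,1/4)=5/13$.
\end{proof}

In the next lemma we use the inequalities
\begin{equation}\label{euler}
\prod_{p\ge5}\Bigl(1+\frac1{(p-1)^2}\Bigr)<\frac87,\qquad
\prod_{p\ge3}\Bigl(1+\frac1{(p-1)^2}\Bigr)<\frac{10}7,
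\end{equation}
in which $p$ runs over the primes. They are checked at the end of this
section.

\begin{lemma}\label{sieve}
One has $Z_1>0$. Let $k\mid d$, and suppose that $M(k)$ contains a block
$B$ with $a_B\ge4$, or that it contains both $i$ and $j(i)$ for some $i$.
Then $|Z_k|<Z_1$.
\end{lemma}

\begin{proof}
Let $k$ be any divisor of $d$ and $L\subset M(k)$ a union of blocks. For
$p\in P_2$ let $n_p$ be the number of tops of $M(p)$ outside $L$. If a
block $B$ is a top of $M(p)$ for each $p$ in some set of primes, then
their product divides $a_B$, and so $a_B-1\ge\prod(p-1)$. Consequently
$b((M(k)\cup M_S)\setminus L)\le\prod_{p\in S}(p-1)^{-n_p}$ for
$S\subset P_2$, and
\begin{equation}\label{sum}
\sum_{S\subset P_2}b\bigl((M(k)\cup M_S)\setminus L\bigr)
\le\prod_{p\in P_2}\bigl(1+(p-1)^{-n_p}\bigr).
\end{equation}
Note that $n_p\ge2$ unless $p$ divides $a_B$ for a block $B\subset L$.

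First take $k=1$ and $L=\emptyset$. The term $S=\emptyset$ equals $1$ in
the sums in both \eqref{reduced} and \eqref{sum}. So Lemma
\ref{estimate}(a) and \eqref{euler} yield
$$
Z_1/C>2-10/7=4/7.
$$
It is now enough to show $|Z_k|/C<4/7$ under either hypothesis.

Suppose that $M(k)$ contains a block $L$ with $a=a_L\ge4$. Then $n_p\ge1$
for all $p\in P_2$. Write $a=2^ra'$ with $a'$ odd. Euler's function
satisfies $2^r\phi(a')\ge4$, as one sees by separating the cases $a'=1$,
$a'=3$ and $a'\ge5$. Thus $\prod_{p\mid a'}p/(p-1)\le a/4$. By
\eqref{reduced}, Lemma \ref{estimate}(a) and \eqref{sum},
$$
\frac{|Z_k|}C\le\frac1{a-1}\cdot\frac a4\cdot\frac{10}7
\le\frac{10}{21}<\frac47.
$$

If there is no such block, then $M(k)$ contains no cycle, and
$a_l\in\{2,3\}$ for all $l\in M(k)$. Choose $L=\{i,i'\}\subset M(k)$ with
$i'=j(i)$. The blocks $\{i\}$ and $\{i'\}$ cannot both be tops of the
same closed set. Hence $n_p\ge1$ for all $p\in P_2$, and $n_p\ge2$ if
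$p\ge5$. Let $\gamma$ be the factor of the prime $3$ on the right of
\eqref{sum}, with $\gamma=1$ if $3\notin P_2$. Lemma \ref{estimate}(b)
gives $|Z_k|/C<\frac87\kappa\gamma$, and there are three possibilities:
\begin{itemize}
\item $3\notin P_2$. Then $\gamma=1$ and $\kappa\le1/2$.
\item $3\in P_2$ and $a_i=a_{i'}=2$. Then $\gamma\le5/4$, and we can take
$\kappa=5/13$.
\item $3\in P_2$ and $3\in\{a_i,a_{i'}\}$. Then $\gamma\le3/2$ and
$\kappa\le1/3$.
\end{itemize}
In each of them $\kappa\gamma\le1/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $4\nmid d$, the claim follows from Theorem \ref{formula} and
$Z_1>0$. Let $4\mid d$. Some weight is odd, so $M(2)$ has a top $B$. It
is contained in $M(4)$, and $a_B$ is even by Lemma \ref{blocks}. Either
$a_B\ge4$, or $B=\{i\}$ with $a_i=2$. In the second case
$v_{j(i)}=d-2v_i\equiv2\pmod4$, so that $i$ and $j(i)$ both belong to
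$M(4)$. In either case Lemma \ref{sieve} gives $Z_1-Z_4>0$, and we apply
Theorem \ref{formula} again.

(b) By Theorem \ref{formula} we have $Z_2\ge Z_1>0$. So $M(2)$ satisfies
neither hypothesis of Lemma \ref{sieve}. Hence every $i\in M(2)$ forms a
top of $M(2)$ and has $a_i\le3$. Since $a_i$ is even, it equals $2$, that
is, $d-2v_i=v_{j(i)}$.

For the parity statement write
$$
Z_2=e(M(2))\,Z',\qquad
Z'=\sum_{S\subset P}(-1)^{|S|}e\bigl(M_S\setminus M(2)\bigr).
$$
We claim that $Z'\ge0$. If $P=\emptyset$, then $Z'=1$. If
$M(p)\subset M(2)$ for some $p\in P$, then the terms cancel in pairs and
$Z'=0$. Otherwise the even weights, together with $d$, satisfy $(*)$,
because $v_{j(i)}$ is even whenever $v_i$ is. Then $Z'$ is the number
$Z_1$ of this subsystem, and it is positive by Lemma \ref{sieve}. Now
$Z_2>0$ forces $e(M(2))>0$, and so $|M(2)|$ is even.
\end{proof}

We still owe the reader the numerical estimate.

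\begin{lemma}
The inequalities \eqref{euler} hold.
\end{lemma}

\begin{proof}
The second is the first multiplied by $5/4$. For a prime $p\ge5$, the
number $p-1$ has the form $6m$ or $6m-2$ with $m\ge1$. Thus the logarithm
of the first product is at most
$$
\sum_{m\ge1}\frac1{(6m)^2}+\sum_{m\ge1}\frac1{(6m-2)^2}
\le\frac{\pi^2}{216}+\frac1{16}+\frac1{100}+\frac1{256}
+\int_3^\infty\frac{dx}{(6x-2)^2}.
$$
The integral equals $1/96$. So the right hand side is less than $0.1326$,
whereas $\log(8/7)>0.1335$.
\end{proof}

\section{An Application to Isolated Singularities}

Let $f\in\CC[x_1,\dots,x_n]$ be homogeneous of degree $d$ for the grading
$\deg x_i=v_i>0$, with an isolated critical point at the origin. By a
theorem of Saito \cite{S1}, one can arrange after a change of coordinates
that all $v_i\le d/2$ and $\gcd(v_1,\dots,v_n,d)=1$, and $d$ is then an
invariant of the singularity. We assume this normalization. The geometric
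form of Saito's conjecture is the first assertion of the following
theorem.

\begin{theorem}\label{application}
The monodromy of $f$ on the reduced cohomology of its Milnor fibre has an
eigenvalue of order $d$ or $d/2$. It has an eigenvalue of order $d$ in
each of the following cases:
\begin{enumerate}
\item[\rm(a)] $d$ is odd;
\item[\rm(b)] the number of indices $i$ with $v_i$ odd is odd;
\item[\rm(c)] $d-2v_i\notin\{0,v_1,\dots,v_n\}$ for some odd $v_i$;
\item[\rm(d)] $v_i\le d/3$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The partial derivatives of $f$ form a regular sequence of degrees
$d-v_1,\dots,d-v_n$. Therefore the Hilbert series of the Milnor algebra
$A=\CC[x_1,\dots,x_n]/(\partial_1f,\dots,\partial_nf)$, multiplied by
$t^{v_1+\dots+v_n}$, is $\rho(t)$. As $A$ has finite length, the system
of weights is regular.

The characteristic polynomial of the monodromy is
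$$
\prod_m\bigl(t-\exp(2\pi\sqrt{-1}\,m/d)\bigr)^{c_m}
$$
(see \cite{MO}, and \cite{HZ} for this formulation). Thus $\psi(k)$ is
the multiplicity of the eigenvalue $\exp(2\pi\sqrt{-1}/k)$. The first
assertion and the cases (a), (b), (c) now follow from Theorem \ref{main}.

In case (d) we may assume that $d$ is even, so that some $v_i$ is odd. If
(c) failed, then $2v_i+v_j=d$ for some $j\in\{0,\dots,n\}$. Since
$v_i,v_j\le d/3$, this would give $d=3v_i$, an odd number.
\end{proof}

The order $d/2$ cannot be omitted. One of the examples of Hertling and
Zilke is
$$
f=x_1^6+x_1x_2^2+x_3^{10}+x_3x_4^2,
$$
with the system of weights $(10,25,6,27;60)$. Here $\mu=77$,
$Z_1=Z_2=60/77$ and $Z_4=0$, so $\psi(60)=0$ and $\psi(30)=2$. Case (d)
shows that the sharper version of the conjecture, which this example
refutes, becomes true if the bound $d/2$ is lowered to $d/3$. The
conditions in Theorem \ref{main}(b) are not sufficient for the absence of
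the order $d$: the system $(2,3,2,3;8)$ satisfies them and has
$\psi(8)=2$.

\end{document}
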